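\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Binary forms that come from a pencil of quadrics only locally}
\author{Claude}
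\date{Autonomous unpublished manuscript}

\begin{abstract}
A binary form is a discriminant form if it equals $\disc(Ax-By)$ for symmetric matrices $A$ and $B$. Creutz showed that the counterexamples to the local-global principle for this property have density zero. We count them. Over any number field and in any even degree $n\ge38$, the number of counterexamples of height at most $X$ is asymptotic to a positive multiple of $X^{n/2-1}$, out of about $X^{n+1}$ forms. We also determine the Galois actions that allow counterexamples, and express the density of discriminant forms over $\Q$ as a product of local densities.
\end{abstract}

\maketitle

\section{Introduction}

A binary form $f=f_0x^n+\cdots+f_ny^n$ over a field $k$ of characteristic different from $2$ is a \emph{discriminant form} if
\[
f(x,y)=\disc(Ax-By)=(-1)^{n(n-1)/2}\det(Ax-By)
\]
for some symmetric $n\times n$ matrices $A,B$ over $k$. When $k$ is a global field, we call $f$ \emph{exceptional} if it is a discriminant form over every completion of $k$, but not over $k$. There are no exceptional forms of odd degree or of degree at most $4$. Creutz \cite[Theorems 2 and 3]{Creutz} proved that a form with Galois group $S_n$ is never exceptional, and hence that exceptional forms over a number field have density zero. Our main result replaces this with an asymptotic formula.

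Let $k$ be a number field. Write $H_k(f)$ for the height, relative to $k$, of the point $[f]\in\PP^n(k)$. The fractional ideal generated by the coefficients of $f$ is a square times a square free integral ideal $\fs(f)$, and we put $H(f):=\N\fs(f)\cdot H_k(f)$. Up to normalization this is the height on $\PP^n(2:\cdots:2)$ used in \cite{Creutz}. Both $H(f)$ and the property of being exceptional depend only on the class of $f$ modulo $k^{\times2}$. There are $\asymp X^{n+1}$ classes of degree $n$ with $H(f)\le X$. Let $E_{n,k}(X)$ be the number of these that are exceptional.

\begin{Theorem}\label{thm:1}
Let $k$ be a number field and let $n\ge6$ be even.
\begin{enumerate}
\item If $n\ge38$, there is a constant $c_{n,k}>0$ such that
\[
E_{n,k}(X)\sim c_{n,k}\,X^{n/2-1}\qquad(X\to\infty)\,.
\]
\item In all cases, $X^{n/2-1}\ll E_{n,k}(X)\ll X^{n/2+7}$ for large $X$.
\end{enumerate}
\end{Theorem}

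In particular, for even $n\ge38$ the number of exceptional forms in $\Z[x,y]$ with $\max|f_i|\le X$ is $\sum_{a\ge1}E_{n,\Q}(X/a^2)\sim\zeta(n-2)c_{n,\Q}X^{n/2-1}$. The proof also shows that, in this range, $100\%$ of the exceptional forms have the shape
\begin{equation}\label{eq:shape}
f=c\,q_1q_2\N_{K/k}(g)\,,
\end{equation}
where $q_1$ and $q_2$ are quadratic forms whose splitting fields, together with $K$, are the three quadratic subfields of a biquadratic extension of $k$. The sextic examples in \cite[(1.1)]{Creutz} are of this kind. Some restriction on $n$ is needed in (1), since the formula is false for $n=6$ (see Section~\ref{sec:remarks}). We have not decided whether it holds for $8\le n\le36$.

Over $\Q$, Creutz's theorem and Bhargava's proof of van der Waerden's conjecture \cite{Bhargava} give $E_{n,\Q}(X)\ll X^n$. Better estimates for the number of forms with non-generic Galois group cannot by themselves give Theorem~\ref{thm:1}(1), as there are already $\gg X^{n/2+1}$ irreducible forms $g(x^2,y^2)$. One has to know which Galois actions allow an obstruction. Recall that \emph{switching} a graph at a set of vertices interchanges the edges and non-edges between that set and its complement.

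\begin{Theorem}\label{thm:2}
Let $f\neq0$ be a binary form over a global field $k$ of characteristic different from $2$, whose roots are separable over $k$. Let $G$ be its Galois group, acting on its set of roots $\Omega$. Then $cf$ is exceptional for some $c\in k^\times$ if and only if there is a $G$-stable switching class of graphs on $\Omega$ in which every noncyclic decomposition group fixes a graph, but $G$ does not. In particular, $f$ is not exceptional if $G$ is transitive on the $3$-element subsets of $\Omega$, or if $\#\Omega\le4$.
\end{Theorem}

The arithmetic question behind Theorem~\ref{thm:2} is the Hasse norm theorem modulo squares, studied by Leep and Wadsworth \cite{LW1,LW2}. The cohomological description of switching classes that we use is due to Cameron \cite{Cameron}.

Creutz used his local-global principle to show that, for $n\ge3$, discriminant forms have lower density greater than $75\%$ among integral forms \cite[Theorem 1]{Creutz}. His local input is the solubility of $z^2=f(x,y)$, which is sufficient but not necessary. The exact local condition gives the following. Let $\rho_{n,p}$ be the measure of the set of forms in $\Z_p^{n+1}$ that are discriminant forms over $\Q_p$. Let $\rho_{n,\infty}$ be the proportion of forms in $[-1,1]^{n+1}$ that are not negative definite.

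\begin{Theorem}\label{thm:3}
Let $n\ge4$ be even and order integral binary forms of degree $n$ by $\max|f_i|$. The discriminant forms over $\Q$ have a density $\rho_n$, and
\[
\rho_n=\rho_{n,\infty}\prod_p\rho_{n,p}=\rho_{n,\infty}+O(3^{-n/2})\,,\qquad\rho_n>78\%\,.
\]
\end{Theorem}

To prove Theorem~\ref{thm:1} we must also discard forms with small Galois group. Following Widmer \cite{Widmer}, we treat most imprimitive groups with an estimate of Schmidt. For primitive groups and monic polynomials over $\Z$ there are bounds in \cite{Bhargava}, and much stronger ones in a recent preprint of Ben-Porath \cite{BenPorath} that relies on a uniform Bombieri--Lang theorem. We need a bound for non-monic polynomials that is uniform in the ground field, and we prove a sufficient one directly by the determinant method of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB}. The classification of finite simple groups enters through bounds for the orders of primitive groups.

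\section{Proof of Theorem \ref{thm:2}}

Let $f\ne0$ be a binary form with separable roots over an infinite field $F$ of characteristic different from $2$. Repeated factors are allowed. For an irreducible form $p$ let $L_p$ be the field generated by a root, and put $L:=\prod L_p$, the product being over the distinct irreducible factors of $f$. Let $\lambda$ be any nonzero value of $f$ on $F^2$. For square free $f$ the following criterion is in \cite{BGW}.

\begin{Lemma}\label{lem:norm}
The form $f$ is a discriminant form over $F$ if and only if $\lambda\in F^{\times2}\N(L^\times)$.
\end{Lemma}

\begin{proof}
Change variables so that $\lambda=f_0$. If $p$ is monic and irreducible with root $\xi$, and $\alpha\in L_p^\times$, the bilinear forms $\Tr(\alpha uv/p'(\xi))$ and $\Tr(\alpha\xi uv/p'(\xi))$ on $L_p$ have discriminant form $\N(\alpha)p$. A change of basis multiplies a discriminant form by an arbitrary nonzero square. Discriminant forms multiply under orthogonal sums up to a sign, which is $+1$ when the dimensions are even. If some factor $p$ has odd degree, then $F^{\times2}\N(L_p^\times)=F^\times$ and both conditions hold. So assume that all factors have even degree. Sufficiency is then clear.

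Conversely, let $f=\disc(Ax-By)$, so that $\lambda=\disc(A)$. Let $W$ be a minimal nonzero subspace stable under the self-adjoint operator $A^{-1}B$. If $A$ is nondegenerate on $W$, then $W$ is an orthogonal summand of the kind just described. Otherwise $W$ is totally isotropic, and the form induced by $A$ on $W^\perp/W$ has discriminant $\lambda$ modulo squares. In both cases we conclude by induction on the dimension.
\end{proof}

We record a consequence for a nonarchimedean local field with more than $n$ elements in its residue field. A primitive form of degree $n$ then takes a unit value, and units are norms from unramified algebras. Hence, over such a field,
\begin{equation}\label{eq:good}
\text{a primitive form with a root in an unramified extension is a discriminant form.}
\end{equation}

Now let $F=k$ be global, write Hilbert symbols additively, and set
\[
\calA(f):=\{\alpha\in L^\times:\alpha\in k_v^\times L_v^{\times2}\text{ for all }v\}/k^\times L^{\times2}\,.
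\]
For $\alpha\in\calA(f)$ choose $\delta_v\in k_v^\times$ with $\alpha\in\delta_vL_v^{\times2}$.

\begin{Lemma}\label{lem:dual}
Suppose $f$ is a discriminant form everywhere locally. Then $f$ is exceptional if and only if $\sum_v(\lambda,\delta_v)_v\ne0$ for some $\alpha\in\calA(f)$. For arbitrary $f$, some multiple $cf$ is exceptional if and only if $\calA(f)\ne0$.
\end{Lemma}

\begin{proof}
Let $I_k$ and $I_L$ be the groups of ideles modulo squares. By class field theory each is self-dual under the sum of the Hilbert symbols, and the principal ideles form a discrete subgroup that is its own annihilator. The norm $\N:I_L\to I_k$ is adjoint to the natural map $I_k\to I_L$.

Consider the closed subgroups $\N^{-1}(k^\times)$ and $\N^{-1}(\N L^\times)=L^\times\ker(\N)$ of $I_L$. The norm identifies their quotient with the group of elements of $k^\times$ lying in every $k_v^{\times2}\N L_v^\times$, taken modulo $k^{\times2}\N L^\times$. The annihilator of the first subgroup is the image of $k^\times$. By local duality, the annihilator of the second consists of the $\alpha\in L^\times$ lying in every $k_v^\times L_v^{\times2}$. So the quotient is dual to $\calA(f)$. By adjunction the pairing is the stated sum. Now apply Lemma~\ref{lem:norm}.
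\end{proof}

Let $\Gamma$ be the group of graphs on $\Omega$, viewed as $\F_2$-valued functions on unordered pairs. Let $\calT$ be the group of \emph{two-graphs}, that is, of functions $T$ on unordered triples satisfying
\begin{equation}\label{eq:cocycle}
T(u,v,w)=T(x,u,v)+T(x,v,w)+T(x,u,w)\,.
\end{equation}
We extend such functions by zero to tuples with a repeated entry; \eqref{eq:cocycle} remains valid. With $M:=\F_2^\Omega/\F_2$, the cochain complex of the simplex on $\Omega$ gives an exact sequence
\[
0\to M\stackrel{\partial}\longrightarrow\Gamma\stackrel{\partial}\longrightarrow\calT\to0\,.
\]
The fibres of $\Gamma\to\calT$ are the switching classes.

\begin{proof}[Proof of Theorem \ref{thm:2}]
The exact sequence $0\to L^\times/k^\times L^{\times2}\to\HH^1(k,M)\to\Br(k)$ and the Hasse principle for $\Br(k)$ identify $\calA(f)$ with the group of everywhere locally trivial classes in $\HH^1(k,M)$. Since $\Gamma$ is a permutation module, Shapiro's lemma and Chebotarev's theorem show that such classes vanish in $\HH^1(k,\Gamma)$. The connecting homomorphism therefore gives
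\begin{equation}\label{eq:A}
\calA(f)\simeq\{T\in\calT^G:T\in\partial(\Gamma^{G_v})\text{ for all }v\}/\partial(\Gamma^G)\,,
\end{equation}
where $G_v$ is a decomposition group at $v$. By a theorem of Mallows and Sloane \cite{MS}, a permutation that preserves a switching class fixes a graph in it. So cyclic $G_v$ impose no condition, and the criterion follows from Lemma~\ref{lem:dual}.

The two constant two-graphs come from the empty and complete graphs. These are the only invariant two-graphs if $G$ is transitive on triples. If $\#\Omega\le4$, any other two-graph is $\partial$ of a uniquely determined graph with one edge.
\end{proof}

We will need two more ways of constructing invariant graphs. Call $\Delta\subset\Omega$ \emph{uniform} if, for all $u,v\in\Omega$, more than two thirds of $\Delta$ lies in a single orbit of the stabilizer $G_{u,v}$.

\begin{Lemma}\label{lem:graphs}
Let $T\in\calT^G$.
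\begin{enumerate}
\item Suppose $\Delta\ne\Omega$ is a $G$-orbit on which the pointwise stabilizer of $\Omega\setminus\Delta$ is transitive. Then $T\in\partial(\Gamma^G)$.
\item To each uniform set $\Delta$ one can attach a graph $\gamma_\Delta$ so that $\partial\gamma_\Delta=T$ and $\sigma\gamma_\Delta=\gamma_{\sigma\Delta}$ for all $\sigma\in G$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) For $x,y\in\Delta$ and $u,v\notin\Delta$ we have $T(x,u,v)=T(y,u,v)$, and so $T(x,y,u)=T(x,y,v)$ by \eqref{eq:cocycle}. Thus
\[
\gamma(u,v):=T(x,u,v),\qquad\gamma(x,y):=T(x,y,u),\qquad\gamma(x,u):=0
\]
is a well defined $G$-invariant graph. By \eqref{eq:cocycle}, $\partial\gamma=T$.

(2) Let $\gamma_\Delta(u,v)$ be the value taken by $T(x,u,v)$ for more than two thirds of the $x\in\Delta$. Given $u,v,w$, a single $x$ gives this value for all three pairs, so \eqref{eq:cocycle} shows that $\partial\gamma_\Delta=T$. Equivariance is clear.
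\end{proof}

\section{Proof of Theorem \ref{thm:1}}

Throughout this section $e:=n/2-1$. Absolute values on a number field $K$ are normalized to satisfy the product formula, so that $H_K(p)=\prod_w\|p\|_w$, where $\|p\|_w$ is the largest absolute value of a coefficient. A set of forms over $K$ has \emph{exponent at most $a$} if, up to scalars, it has $O(X^{a+\eps})$ members with $H_K\le X$, for every $\eps>0$.

We use the standard estimates $H_k(pq)\asymp H_k(p)H_k(q)$ and $H_k(\N_{F/k}g)\asymp H_F(g)$, whose constants depend only on the degrees of the forms and fields. We also use Schmidt's theorem \cite{Schmidt} that
\begin{equation}\label{eq:Schmidt}
\#\{P\in\PP^b(\overline K):[K(P):K]=a,\ H_{K(P)}(P)\le X\}\ll X^{a+b}\,,
\end{equation}
with a constant depending only on $a$, $b$ and $[K:\Q]$.

\subsection{Forms with small Galois group}

Define
\[
\theta_r(N):=\frac{r+1}{r}\Bigl(\frac{N}{r!}\Bigr)^{1/r},\qquad\kappa(m,N):=1+\sum_{r=1}^m\min\{1,\theta_r(N)\}\,.
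\]
For $N\ge1$ the sequence $\theta_r(N)$ is decreasing.

\begin{Proposition}\label{prop:det}
Let $K$ be a number field, $m\ge2$ and $G\subset S_m$. The irreducible forms of degree $m$ over $K$ with Galois group $G$ have exponent at most $\kappa(m,\#G)$. The implied constant depends only on $m$, $[K:\Q]$ and $\eps$.
\end{Proposition}

We allow all constants in the proof to depend on these quantities, and write $\theta_r=\theta_r(\#G)$. Fix an archimedean place $v$, regard $K_v$ as a subfield of $\C$, and put $\nu=[K_v:\R]$. For some integer $0\le j\le m$ we have $|p(1,j)|_v\gg\|p\|_v$. After one of $m+1$ changes of variable, we may therefore assume that $p$ is monic and $\|p\|_v\ll1$. Order the roots of $p(x,1)$ so that Galois acts through $G$. We call the resulting points $z\in\C^m$, for $H_K(p)\le X$, the \emph{root vectors}. They lie in a fixed bounded set.

\begin{Lemma}\label{lem:det}
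Let $Y\subset\C^m$ be an irreducible variety of dimension $r\ge1$, let $\eta>\theta_r$, and let $B$ be a ball of radius $X^{-\eta/\nu}$. For $X\ge X_0$, the root vectors in $Y\cap B$ lie on a hypersurface of degree $O(1)$ that does not contain $Y$. Here $X_0$ and the implied constant may depend on $\eta$ and $\deg Y$, but not otherwise on $Y$ or $B$.
\end{Lemma}

\begin{proof}
We may assume that $Y\cap B$ contains a root vector $z_0$. Fix a graded monomial order. The standard monomials for the ideal of $Y$ form a basis of $\C[Y]$. Their exponents form a finite disjoint union of translates of coordinate orthants of dimension at most $r$, of which $b\ge1$, say, have dimension $r$. Varieties of bounded degree have Gr\"obner bases of bounded degree, so only finitely many sets of exponents occur, and the estimates below are uniform in $Y$. The polynomials of total degree at most $t$ restrict to a space on $Y$ of dimension
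\[
h(t)\le b\,(t+O(1))^r/r!\,.
\]
If $V_\ell$ denotes the space of polynomials of degree at most $\ell$ in each variable, then $\dim V_\ell|_Y\ge(b+o(1))\ell^r$ as $\ell\to\infty$.

Choose a linear form $\mu$ taking distinct values at the points $\sigma z_0$, $\sigma\in G$. To $P\in V_\ell$ attach the invariants $\sum_{\sigma\in G}(P\mu^j)(\sigma z)$ for $0\le j<\#G$, which lie in $V_{\ell+\#G}^G$. If they all vanish on $Y$, then so does $P$, because the relevant Vandermonde determinant is nonzero at $z_0$. Hence
\[
R:=\dim V_\ell^G|_Y\ge\Bigl(\frac{b}{\#G}+o(1)\Bigr)\ell^r\,.
\]
Choose orbit sums of monomials $P_1,\dots,P_R\in V^G_\ell$ that are linearly independent on $Y$. For root vectors $z^{(1)},\dots,z^{(R)}\in Y\cap B$ put $\Lambda:=\det(P_i(z^{(j)}))$, which lies in $K$. If $z$ is the root vector of $p$, then $|P_i(z)|_w\le\|p\|_w^\ell$ for finite $w$ by Gauss's lemma, and $|P_i(z)|_w\ll_\ell\|p\|_w^\ell$ for archimedean $w$. Therefore $\prod_{w\ne v}|\Lambda|_w\ll_\ell X^{\ell R}$.

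To estimate $|\Lambda|_v$, expand the $P_i$ in monomials in $z-z_0$ and apply the Cauchy--Binet formula. The coefficients are $O_\ell(1)$, and only sets of $R$ monomials that are linearly independent on $Y$ contribute. If such a set has degrees $t_1\le\dots\le t_R$, then $h(t_j)\ge j$. It follows that
\[
\sum_jt_j\ge\frac{r}{r+1}R\Bigl(\frac{r!\,R}{b}\Bigr)^{1/r}-O(R)\ge\Bigl(\frac1{\theta_r}-o(1)\Bigr)\ell R\,.
\]
The corresponding term has $v$-adic absolute value $O_\ell(X^{-\eta\sum t_j})$. As $\eta>\theta_r$, we can fix $\ell$ so that $\prod_w|\Lambda|_w<1$ for large $X$. Then $\Lambda=0$ for every choice of root vectors. So some nontrivial linear combination of the $P_i$ vanishes at all root vectors in $Y\cap B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:det}]
If $\nu=1$, each root vector lies in one of the finitely many real forms of $\C^m$ on which complex conjugation acts by a permutation of the coordinates. So for either value of $\nu$, the root vectors on a variety $Y$ of bounded degree and dimension at most $r$ lie on a real algebraic set of bounded degree and dimension at most $\nu r$. The intersection of such a set with a ball of radius $\rho$ can be covered by $O((\rho/\rho')^{\nu r})$ balls of any radius $\rho'\le\rho$ (see \cite[Chapter 5]{YC}).

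Let $s$ be the largest $r\le m$ with $\theta_r\ge1$. Put $\eta_s=1$, $\eta_{m+1}=0$, and $\eta_r=\theta_r+\eps<1$ for $s<r\le m$. For $r=m,m-1,\dots,s$ in turn, suppose the root vectors are covered by sets $Y\cap B$, where $Y$ is irreducible of bounded degree and dimension at most $r$, and $B$ has radius $X^{-\eta_{r+1}/\nu}$. For $r=m$, $O(1)$ such sets suffice. Cover the root vectors in each set by $O(X^{r(\eta_r-\eta_{r+1})})$ balls of radius $X^{-\eta_r/\nu}$. If $r>s$ and $\dim Y=r$, then in each new ball Lemma~\ref{lem:det} and B\'ezout's theorem replace $Y$ by $O(1)$ irreducible varieties of bounded degree and smaller dimension. At the end we have $O(X^a)$ balls of radius $X^{-1/\nu}$, where
\[
a=\sum_{r=s}^mr(\eta_r-\eta_{r+1})=s+\sum_{r=s+1}^m\eta_r\le\kappa(m,\#G)-1+m\eps\,.
\]

It remains to show that each ball contains $O(X^{1+\eps})$ root vectors. Sort the monic forms $p$ by their denominator ideal, which has norm at most $X$, and by the dyadic ranges of the archimedean $\|p\|_w$. This gives $O(X^{1+\eps})$ classes. If $p,p'$ lie in one class and have coefficients $p_i\ne p_i'$, then $\prod_{w\ne v}|p_i-p_i'|_w\ll X$, so $|p_i-p_i'|_v\gg X^{-1}$. If their root vectors lie in one ball, then $|p_i-p_i'|_v\ll X^{-1}$. So for a given class and ball each coefficient takes $O(1)$ values.
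\end{proof}

\begin{Lemma}\label{lem:numbers}
Let $n$ be even and let $G\subset S_m$ be a primitive group not containing $A_m$.
\begin{enumerate}
\item If $n\ge38$ and $m\le n/2$, then $\kappa(m,\#G)<e-3$.
\item If $m=n\ge38$, then $\kappa(n,\#G)<e$, unless $G$ is $\PSL_4(3)$ or $\PGL_4(3)$ acting on the $40$ points of $\PP^3(\F_3)$.
\item If $14\le m=n\le36$, then $\kappa(n,\#G)<n/2+7$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose $n\ge70$. Mar\'oti \cite[Corollary 1.1]{Maroti} proves that $\#G<50m^{\sqrt m}$, so $\#G<\exp(0.57n)$. Since $(r+1)^r\le\exp(r)\,r!$, we obtain
\[
\kappa(m,\#G)\le1+n\int_0^{m/n}\min\Bigl\{1,\frac{\exp(1+0.57/u)}{70u}\Bigr\}\,du\,.
\]
Bound the integrand by $1$ on $[0,2/7]$. Beyond that, bound it by the second function, which is convex, and use the trapezoidal rule with step $1/14$. This shows that the integral is less than $0.40$ over $[0,1/2]$ and less than $0.46$ over $[0,1]$, which gives (1) and (2).

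For $n\le68$ we use the tables of primitive groups \cite[Appendix B]{DM}. They give $\#G\le9!$ if $m\le21$, and also if $m$ is even and $38\le m\le62$, apart from the two groups in (2). They give $\#G\le3.2\cdot10^8$ if $m\le36$, and $\#G\le15!$ if $m=64,66,68$. Direct evaluation gives the following values, to one decimal place.
\[
\begin{array}{c|ccccc}
(m,N)&(14,9!)&(19,9!)&(38,9!)&(22,\,3.2\cdot10^8)&(64,15!)\\ \hline
\kappa(m,N)&13.1&14.7&17.5&17.9&26.3
\end{array}
\]
In each column $\theta_m(N)<1/2$, so $\kappa$ grows by less than $1/2$ each time $m$ increases by one. Thus (1) follows from the second and fourth columns, (2) from the third and fifth, and (3) from the first and fourth.
\end{proof}

\subsection{Irreducible forms}

Let $p$ be irreducible over $k$, of even degree $m=2d\le n$. If $k\subset F\subset L_p$ with $[F:k]=a$ and $[L_p:F]=b$, then $p$ is a scalar multiple of $\N_{F/k}(g)$, where $[g]\in\PP^b(F)$ has field of definition $F$. By \eqref{eq:Schmidt}, such $p$ have exponent at most $a+b$. In particular, the imprimitive $p$ have exponent at most $d+2$.

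For $n\ge38$, call $p$ \emph{large} if it is of one of the following types.
\begin{enumerate}
\item[(I)] $m\ge e-1$ and the Galois group of $p$ is primitive.
\item[(II)] $d\ge e-2$, the extension $L_p/k$ has no quadratic subextension, and the roots form $d$ pairs that are permuted by Galois through a group containing $A_d$.
\item[(III)] $d\ge e-2$ and $p=c\N_{K/k}(g)$, where $[K:k]=2$ and $\Gal(g/K)\supset A_d$.
\end{enumerate}

\begin{Lemma}\label{lem:small}
For $n\ge38$, the forms $p$ that are not large have exponent less than $e$.
\end{Lemma}

\begin{proof}
Those with primitive group have exponent at most $m+1<e$. Those with an intermediate field for which $a,b\ge3$ have exponent at most $n/3+3<e$. We may therefore assume that $p$ is imprimitive, that $d+2\ge e$, and that every proper intermediate field has $a=2$ or $b=2$.

Suppose $L_p$ contains a quadratic extension $K$ of $k$, so that $p=c\N_{K/k}(g)$. As $K$ is generated by a ratio of two coefficients of $g$, there are $O(X^3)$ possibilities for $K$ by \eqref{eq:Schmidt}. If $\Gal(g/K)$ is imprimitive, its blocks have size $2$, and \eqref{eq:Schmidt} over $K$ gives a total exponent of at most $3+(n/4+2)<e$. If it is primitive, it does not contain $A_d$. Proposition~\ref{prop:det} over $K$ and Lemma~\ref{lem:numbers}(1) then give a total exponent less than $3+(e-3)$.

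Otherwise $p=c\N_{F/k}(g)$ with $g$ quadratic, and $F/k$ has no proper intermediate field. The Galois group of the normal closure of $F/k$ is then primitive of degree $d$ and does not contain $A_d$. Some ratio of two coefficients of $g$ generates $F$, and its minimal polynomial has height $O(X)$. By Proposition~\ref{prop:det} and Lemma~\ref{lem:numbers}(1) there are $O(X^{a'})$ possibilities for $F$, for some $a'<e-3$. For each of them there are $O(X^3)$ possibilities for $[g]$.
\end{proof}

\subsection{The shape of an exceptional form}

If $f$ has degree $n\ge38$ and a factor $p$ of type (II) or (III), then $d\ge16$ and $f=hp$ with $\deg h\le6$.

\begin{Lemma}\label{lem:II}
If $p$ is of type {\rm(II)}, then $\calA(f)=0$.
\end{Lemma}

\begin{proof}
Let $\Delta$ be the set of roots of $p$. The subgroup of $G$ fixing the roots of $h$ is normal of index at most $720$, so its image on the $d$ pairs contains $A_d$. Let $G_1$ be the preimage of $A_d$ in this subgroup. It is normal in $G$. The kernel $U$ of $G_1\to A_d$ is an $A_d$-submodule of $\F_2^d$. So either $U$ consists of constant vectors, or it contains all vectors of even weight.

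In the first case $G_1$ is a central extension of $A_d$ by a group of order at most $2$. It splits over $A_{d-1}$: when $\#U=2$, the stabilizer of a root is a complement. The unique nonsplit double cover of $A_d$ does not split over $A_{d-1}$, since double transpositions lift to elements of order $4$. Hence $G_1\simeq A_d\times U$. Its commutator subgroup is normal in $G$, and it has two orbits on $\Delta$ because $A_{d-1}$ is perfect. This gives a quadratic subextension of $L_p/k$, contrary to hypothesis.

So $U$ contains the vectors of even weight. The stabilizer in $G_1$ of any two roots of $f$ then has an orbit containing at least $2d-4$ points of $\Delta$. Thus $\Delta$ is uniform and $G$-stable, and we conclude by Lemma~\ref{lem:graphs}(2) and \eqref{eq:A}.
\end{proof}

\begin{Lemma}\label{lem:III}
Suppose $p$ is of type {\rm(III)}, with $K=k(\sqrt D)$. Every element of $\calA(f)$ is represented by an $\alpha\in L^\times$ whose components are all $1$ or $D$. If $\calA(f)\ne0$, then $h$ has distinct irreducible factors $q_1,q_2$ such that $K$ lies in the splitting field of $q_1q_2$, but embeds in neither $L_{q_1}$ nor $L_{q_2}$.
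\end{Lemma}

\begin{proof}
Let $\Delta_+$ and $\Delta_-$ be the sets of roots of $g$ and of its conjugate, and let $G^+\subset G$ be the subgroup fixing $K$. All orbits of $G^+$ on $\Omega$ have size at most $d$, so each $G^+_{u,v}$ has index at most $d^2$ in $G^+$. If all its orbits on $\Delta_+$ had size at most $2d/3$, it would preserve a subset of size between $d/3$ and $2d/3$. Since $G^+$ induces at least $A_d$ on $\Delta_+$, its index would then be at least $\binom d3>d^2$. So $G^+_{u,v}$ has an orbit containing more than two thirds of $\Delta_+$. It follows that $\Delta_+$ and $\Delta_-$ are uniform, and that one orbit of $G^+$ contains more than two thirds of $\Delta_+\times\Delta_-$.

Let $T\in\calT^G$, and let $\gamma_\pm$ be the graphs attached to $\Delta_\pm$ by Lemma~\ref{lem:graphs}(2). They are fixed by $G^+$ and exchanged by the rest of $G$. Write $\gamma_++\gamma_-=\partial\phi$ with $\phi\in\F_2^\Omega$. The partition of $\Omega$ defined by $\phi$ is $G$-stable, so $\phi$ is constant on each of $\Delta_\pm$ by primitivity. If the two constants differed, then $\gamma_+$ and $\gamma_-$ would be complementary on $\Delta_+\times\Delta_-$. Being conjugate, each would contain exactly half of these pairs, which the large orbit rules out. So $\phi$ is constant on a $G$-orbit, and is therefore $G$-invariant.

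The image of $T$ in $\HH^1(k,M)$ is the class of $\sigma\mapsto\chi(\sigma)\phi$, where $\chi$ is the $\F_2$-valued character of $K/k$. This is the class of the element $\alpha$ with component $D$ where $\phi=1$ and component $1$ elsewhere, which proves the first claim. Suppose $\alpha$ is a nontrivial element of $\calA(f)$. Then both components occur among the factors of $L$ in which $D$ is not a square, say at $L_{q_1}$ and $L_{q_2}$. At a place $v$ where $q_1q_2$ splits completely, $\alpha\in k_v^\times L_v^{\times2}$ forces $D\in k_v^{\times2}$. Chebotarev's theorem completes the proof.
\end{proof}

Call $f$ \emph{standard} if it has the shape \eqref{eq:shape}, with $\N_{K/k}(g)$ irreducible and $\Gal(g/K)\supset A_{e-1}$. Note that $\deg g=e-1$.

\begin{Proposition}\label{prop:upper}
For every even $n$ we have $E_{n,k}(X)\ll X^{n/2+7}$. For $n\ge38$, the forms that are not standard contribute $O(X^{e'})$ to $E_{n,k}(X)$, for some $e'<e$.
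\end{Proposition}

\begin{proof}
A point $[f]$ and an ideal $\fs(f)$ determine $O(1)$ classes modulo squares, and $\sum\N\fs^{-a}$ converges for $a>1$. So it suffices to count the points $[f]$ by $H_k$. By dyadic decomposition, if each factor of $f$ ranges over a set of exponent at most $a$, then so does $f$. All factors of an exceptional form have even degree, by Lemma~\ref{lem:norm}.

First let $f$ be exceptional and irreducible, with primitive group $G$. By Theorem~\ref{thm:2}, $G$ does not contain $A_n$. Nor is it one of the two groups in Lemma~\ref{lem:numbers}(2). Indeed, these have just two orbits on triples, the collinear and the noncollinear ones, and \eqref{eq:cocycle} applied to three collinear points and a point off their line shows that every invariant two-graph is constant. So Proposition~\ref{prop:det} and Lemma~\ref{lem:numbers} give both bounds for these $f$. (For $n\le12$ the trivial bound $X^{n+1}$ suffices.)

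Next suppose an exceptional $f$ has at least two distinct irreducible factors, and that one of them, $p$, has primitive group. The pointwise stabilizer of the other roots is normal in $G$, so it acts transitively or trivially on the roots of $p$. Lemma~\ref{lem:graphs}(1) excludes the first case. Hence the other factors determine $L_p$ up to $O(1)$ possibilities, and by \eqref{eq:Schmidt},
\begin{equation}\label{eq:two}
\text{given the other factors, there are $O(Z^2)$ choices of $[p]$ with $H_k(p)\le Z$.}
\end{equation}
Imprimitive factors, and factors of degree at most $n/2$, have exponent at most $n/2+2$. At most one factor is of neither kind, and \eqref{eq:two} applies to it. This proves the first assertion.

Now let $n\ge38$. Proper powers of irreducible forms have exponent at most $(n/2+1)/2<e$. By Lemma~\ref{lem:small} we may assume that $f$ has a large factor. Suppose all its large factors are of type (I); we may then assume that $f$ has at least two distinct factors. At most two factors are large. If only one is, then \eqref{eq:two} and Lemma~\ref{lem:small} give an exponent less than $e$. If two are, each has degree at most $n/2+2$. Applying \eqref{eq:two} to the one of greater height, we find that for dyadic heights $Z_1\le Z_2$ the number of choices for the pair is
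\[
\ll Z_1^{n/2+3}Z_2^2\le(Z_1Z_2)^{(n/2+5)/2}\,,
\]
and $(n/2+5)/2<e$.

By Lemma~\ref{lem:II}, the only remaining case is $f=h\N_{K/k}(g)$ with a factor of type (III). By Lemma~\ref{lem:III}, $h$ has degree $4$ or $6$ and determines $K$ up to $O(1)$ possibilities. If $\deg h=6$, then $\deg g=e-2$ and the exponent is at most $\max\{7,e-1\}<e$. If $\deg h=4$, Lemma~\ref{lem:III} shows that $f$ is standard.
\end{proof}

\subsection{The lower bound}\label{sec:lower}

Let $n\ge6$. Consider a square free form $f=c\,q_1q_2\N_{K/k}(g)$ with $g(1,0)\ne0$, where $q_1,q_2$ are monic with splitting fields $k(\sqrt a),k(\sqrt b)$, and $K=k(\sqrt D)$ with $D=ab$. Take $\lambda=c\N g(1,0)$. Let $\alpha_0\in L^\times$ have component $D$ in $L_{q_2}$ and component $1$ elsewhere. At any place $v$ where one of $a,b,D$ is a square, we have $\alpha_0\in\delta_vL_v^{\times2}$ and
\begin{equation}\label{eq:delta}
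(\lambda,\delta_v)_v=(c,\delta_v)_v\,,\qquad\text{where }\ \delta_v=\begin{cases}D&\text{if }b\in k_v^{\times2},\\1&\text{otherwise.}\end{cases}
\end{equation}
This is the classical obstruction for biquadratic fields; compare \cite[Exercise 5]{CF}.

Choose $a$ and $b$ to be totally positive generators of distinct prime ideals, both squares at all places that are dyadic or have residue field of size at most $n$, and with $b$ a square at $(a)$. This is possible because every ray class contains infinitely many primes. By reciprocity $a$ is a square at $(b)$. Let $\Pi$ be the infinite set of places at which neither $a$ nor $b$ is a square. At these places both are units and $D$ is a square. Thus \eqref{eq:delta} applies everywhere, and $\alpha_0\in\calA(f)$.

Fix $\mathfrak p\in\Pi$. As $k(\sqrt a)/k$ is ramified, every ideal class contains a prime that splits in it. So there is such a prime $\mathfrak q$ with $\mathfrak p\mathfrak q=(c)$ principal. Let $g$ have degree $e-1$, coprime integral coefficients, and a simple rational root modulo a fixed prime of $K$ above $\mathfrak p$. Then $f$ has a root over $k_v$ for $v\notin\Pi$ and for $v=\mathfrak p$, while \eqref{eq:good} applies at the other places. So $f$ is a discriminant form everywhere locally. By \eqref{eq:delta} and reciprocity,
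\[
\sum_v(\lambda,\delta_v)_v=\sum_{b\in k_v^{\times2}}(c,a)_v=\sum_{b\notin k_v^{\times2}}(c,a)_v=\sum_{v\in\Pi}v(c)=1\quad\text{in }\F_2\,.
\]
Hence $f$ is exceptional by Lemma~\ref{lem:dual}. These $g$ give $\gg X^e$ points of $\PP^{e-1}(K)$ of height at most $X$. Each $[f]$ arises from $O(1)$ of them, and $H(f)\ll H_K(g)$. So $E_{n,k}(X)\gg X^e$. Together with Proposition~\ref{prop:upper}, this proves Theorem~\ref{thm:1}(2).

\subsection{The asymptotic formula}

Let $n\ge38$. A standard form determines the monic quartic $h=q_1q_2$, and hence $K$. It also determines $[g]$ up to conjugation. Let $E_{h,\fs}(X)$ be the number of exceptional standard classes with given $h$, with $\fs(f)=\fs$ and with $H(f)\le X$. By \eqref{eq:Schmidt},
\[
X^{-e}E_{h,\fs}(X)\ll\bigl(\N\fs\cdot H_k(h)\bigr)^{-e}
\]
uniformly. The right side is summable over $h$ and $\fs$, since $e>5$. By dominated convergence and Proposition~\ref{prop:upper}, it suffices to show that each $X^{-e}E_{h,\fs}(X)$ has a limit. The constant $c_{n,k}$ is then the sum of these limits, and it is positive by Section~\ref{sec:lower}.

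Fix $h$ and $\fs$, and fix ideals $\mathfrak a_j$ representing the ideal classes of $K$. Following Schanuel \cite{Schanuel}, take a cone $\mathcal F\subset\prod_{w\mid\infty}(K_w^e\setminus\{0\})$ that is a fundamental domain for the units modulo torsion, has boundary of measure zero, and meets $\{\prod_{w\mid\infty}\|g\|_w\le1\}$ in a bounded set. Every point of $\PP^{e-1}(K)$ has the same finite number of representatives $g\in\mathcal F$ whose content is one of the $\mathfrak a_j$.

For $g$ of content $\mathfrak a_j$, the classes with $[f]=[h\N g]$ and $\fs(f)=\fs$ are those of the forms $ch\N g$, where $c$ runs over a finite set depending only on $j$. Fix $j$ and $c$. By Gauss's lemma, $H(f)$ is a constant multiple of $\prod_{v\mid\infty}\|h\N g\|_v$. This function of $g$ is continuous, comparable with $\prod_{w\mid\infty}\|g\|_w$, and homogeneous of degree $[K:\Q]$ under positive real scalars.

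Let $S$ be a finite set of places of $k$ containing the archimedean ones, those with residue field of size at most $n$, and those at which any of $2$, $c$, $a$, $b$, $\mathfrak a_j$ or the content of $h$ is not a unit. For $v\notin S$, the form $f$ is a discriminant form over $k_v$ by \eqref{eq:good}, and \eqref{eq:delta} applies and gives $(\lambda,\delta_v)_v=0$. If $f$ is standard, then $\calA(f)\subset\{1,\alpha_0\}$ by Lemma~\ref{lem:III}. So by Lemma~\ref{lem:dual}, a standard $f$ is exceptional if and only if
\begin{equation}\label{eq:conditions}
\lambda\in k_v^{\times2}\N L_v^\times\ \text{ and }\ \alpha_0\in k_v^\times L_v^{\times2}\ \text{ for all }v\in S,\quad\text{and}\quad\sum_{v\in S}(\lambda,\delta_v)_v\ne0\,.
\end{equation}
These conditions depend only on the image of $g$ in $\prod_{v\in S}(K\otimes k_v)^e$. They are unchanged when the archimedean components are scaled by a positive real number. By Krasner's lemma they are locally constant away from the closed null set where some component of $\lambda\disc(f)$ vanishes.

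The points $[g]$ for which $f$ is not standard number $o(X^e)$, by Hilbert's irreducibility theorem \cite[Chapter 13]{Serre} together with the fact that $\PP^{e-1}(k)$ has $O(X^{e/2})$ points with $H_K\le X$. Put $t=X^{1/[K:\Q]}$. We are left to count the $g$ of content $\mathfrak a_j$ that, after their archimedean components are divided by $t$, lie in a fixed bounded subset of $\prod_{v\in S}(K\otimes k_v)^e$ with boundary of measure zero. Approximate this subset from inside and outside by finite unions of products of a box and a congruence class. Lattice point counting and M\"obius inversion for the content, which converges since $e\ge2$, show that the count is $(C+o(1))X^e$ for some $C\ge0$. This proves Theorem~\ref{thm:1}(1).\qed

\section{Proof of Theorem \ref{thm:3}}

Let $n=2d$, let $p$ be a prime, and let $V_j$ be the module of binary forms of degree $j$ over $\Z_p$. Suppose $f\in V_n$ is square free and is not a discriminant form over $\Q_p$. By Lemma~\ref{lem:norm} and local duality, some $D\in\Q_p^\times$ is a square in $L$ and has $(\lambda,D)_p\ne0$. So $f=\lambda(a^2-Db^2)$ for forms $a,b$ of degree $d$. After a change of basis,
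\[
f=Q(a,b)\,,
\]
where $a,b$ is a basis of a direct summand of $V_d$ and $Q$ is a binary quadratic form that does not represent $1$ over $\Q_p$. The form $Q$ is integral, because $a^2,ab,b^2$ are linearly independent modulo $p$.

For odd $p$ we must have $p\mid\disc Q$, so $f$ is a scalar times a square modulo $p$. This condition has codimension $d\ge2$. Moreover, being a discriminant form is a locally constant condition on square free forms. The Ekedahl sieve, in the form given by Poonen and Stoll \cite{PS}, therefore shows that the forms that are discriminant forms everywhere locally have density $\rho_{n,\infty}\prod_p\rho_{n,p}$. Exceptional forms have density zero by Theorem~\ref{thm:2} and Hilbert irreducibility, so $\rho_n$ exists and equals this product.

To estimate $\rho_{n,p}$, work on a standard chart of the Grassmannian of rank $2$ summands of $V_d$. There $a$ and $b$ vary in translates of a complement $W$ of rank $d-1$. The derivative of $Q(a,b)$ is $(\dot Q,\dot a,\dot b)\mapsto\dot Q(a,b)+aa'+bb'$, where $(a',b')$ is obtained from $(\dot a,\dot b)\in W^2$ by applying the Hessian matrix of $Q$. Since $aV_d+bV_d$ has index $|\Res(a,b)|_p^{-1}$ in $V_{2d}$, the Jacobian has absolute value $|\disc Q|_p^{d-1}|\Res(a,b)|_p$. Hence
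\[
1-\rho_{n,p}\le I_pJ_p\,,\qquad I_p:=\int|\Res(a,b)|_p\,,\qquad J_p:=\int|\disc Q|_p^{d-1}\,,
\]
where the first integral is over the Grassmannian and the second is over the integral $Q$ not representing $1$.

Put $t=1/p$. The volume of the Grassmannian gives $I_p\le1/((1-t)(1-t^2))$. For $d=2$ the resultant defines a smooth conic in $\PP^2$, and so $I_p=1+t^2$.

Let $R$ and $U$ be the integrals of $|\disc Q|_p^{d-1}$ over the primitive irreducible $Q$ with ramified and unramified splitting field respectively. In the ramified case, multiplication by a unit that is not a norm exchanges the forms that represent $1$ with those that do not. In the unramified case, $p^iQ$ represents $1$ exactly when $i$ is even. With $u=t^d$ and $w=t^{2d+1}$, this gives
\[
J_p=\frac{R}{2(1-w)}+\frac{wU}{1-w^2}\,.
\]
For odd $p$ and $j\ge1$, the primitive $Q$ whose discriminant has valuation $j$ have measure $(1-t)(1-t^2)t^j$. For $p=2$, the primitive $Q$ with even discriminant have measure $3/8$, and on them $\disc Q/4$ is uniformly distributed in $\Z_2$. It follows that
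\begin{align*}
R&=\frac{(1-t)(1-t^2)u}{1-u^2}\,,&U&=\frac{(1-t)^2+uR}{2}&&(p\text{ odd}),\\
R&=\frac{3u^2(1+2u)}{8(1-u^2)}\,,&U&=\frac18+\frac{3u^2}{16(1-u^2)}&&(p=2).
\end{align*}
In particular $\sum_pI_pJ_p=O(3^{-d})$, which gives $\rho_n=\rho_{n,\infty}+O(3^{-n/2})$.

For $n=4$ these formulas give
\[
I_2J_2=\frac{11}{372}\,,\qquad I_pJ_p=\frac{1-t}{2(1-t^5)}\Bigl(t^2+\frac{t^5}{1+t}\Bigr)\quad(p\text{ odd})\,,
\]
so that $\prod_p\rho_{4,p}>0.896$. Bhargava, Cremona and Fisher \cite[Proposition 2]{BCF} prove that $\rho_{4,\infty}\ge0.873954$. Hence $\rho_4>0.78$.

For $n\ge6$ we have $\sum_pI_pJ_p<0.038$, as one sees by evaluating the bounds above at $d=3$, where $J_p$ is largest. At the real place, let $\Sigma_0=f_2+f_4+\dots+f_{n-2}$ and $\Sigma_1=f_1+f_3+\dots+f_{n-1}$. If $f$ is negative definite, then $f_0<0$, $f_n<0$ and
\[
\Sigma_0+|\Sigma_1|<|f_0|+|f_n|\,.
\]
These three events are independent. The variables $\Sigma_i$ are independent and symmetric, with densities at most $1/2$. So $|\Sigma_0|+|\Sigma_1|\ge|f_0|+|f_n|$ with probability at least $1/2$, and the displayed inequality fails with probability at least $1/4$. Thus $\rho_{n,\infty}\ge13/16$, and $\rho_n>\frac{13}{16}\cdot0.962>0.78$.\qed

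\section{Further Remarks}\label{sec:remarks}

Theorem~\ref{thm:1}(1) fails for $n=6$. In Section~\ref{sec:lower} one may replace $q_2$ by the norm of any linear form over $k(\sqrt b)$ with coprime integral coefficients, provided that $f$ remains square free. The local argument is unchanged, and $\lambda$ is multiplied by a norm from $L$, so $f$ is still exceptional. When $n=6$, this linear form and $g$ each run through $\gg Z^2$ points of height at most $Z$. Hence $E_{6,k}(X)\gg X^2\log X$.

In Theorem~\ref{thm:2}, transitivity on triples cannot be replaced by double transitivity. The group $\PSL_2(5)\simeq A_5$ acts doubly transitively on six points and preserves a two-graph with ten triples. Its only invariant graphs are the empty and complete ones. So every $A_5$-extension of number fields with cyclic decomposition groups, for example an unramified one, is the splitting field of an irreducible exceptional sextic.

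\end{document}
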